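\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\title[The optimal order of the Arakelov gap]{The optimal order of the Arakelov gap,\\ asymptotic equality and the Kobayashi metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D06, 14D07, 14J10, 32F45}
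\keywords{Pluricanonical sheaf, Arakelov inequality, Yukawa coupling, Kobayashi--Royden metric}

\begin{document}
\begin{abstract}
Consider a semistable family $f:X\to B$ of $n$-folds over a curve, with discriminant $D$ and $d=\deg\omega_B(D)>0$. Hu, L\"u and Zuo showed that $\mu(W)<n\nu d/2$ for every $W\subseteq f_*\omega_{X/B}^{\otimes\nu}$ of rank at least two. We prove that the gap is at least $c(\rk W-1)^{1/\kappa}$, where $\kappa$ is the Kodaira dimension of the fibres and $c>0$ is independent of $\nu$ and $W$. The exponent is optimal for every family. The proof rests on a dichotomy. Either all subsheaves have a gap linear in $\nu$, or a bicanonical line attains the bound. In the second case its divisor is a fixed part of every nearly maximal pluricanonical form. For $n\le3$ we also show that Arakelov equality, even asymptotically in $\nu$, makes the classifying map an isometry for the Kobayashi--Royden metric.
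\end{abstract}
\maketitle

\section{Introduction}
All varieties are defined over $\CC$. We consider a semistable morphism $f:X\to B$ from a smooth projective variety onto a smooth projective curve, whose fibres are connected of dimension $n\ge1$. We write $D$ for its reduced discriminant, $F$ for its generic fibre, and
\[
 U=B\setminus D,\qquad \Omega=\omega_B(D),\qquad d=\deg\Omega,\qquad
 E_\nu=f_*\omega_{X/B}^{\otimes\nu}.
\]
We \textbf{always assume} $d>0$. The Arakelov inequality of Viehweg--Zuo and M\"oller--Viehweg--Zuo \cite{VZ06,MVZ06} (see \cite[Theorem~1.3]{LYZ22}) bounds the slope of every nonzero subsheaf $W\subseteq E_\nu$:
\begin{equation}\label{eq:weak}
 \mu(W)=\frac{\deg W}{\rk W}\le\frac{n\nu}2d.
\end{equation}

L\"u, Yang and Zuo \cite{LYZ22} proved that \eqref{eq:weak} is strict when $W$ defines a birational map and the family is not isotrivial. Hu, L\"u and Zuo \cite{HLZ26} then proved strictness whenever $\rk W\ge2$. Versions of \eqref{eq:weak} over bases of higher dimension are due to Pfammatter \cite{Pfa26} and Xu \cite{Xu26}.

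Since degrees are integers, strictness gives a gap of $1/(2\rk W)$, which tends to zero with the rank. Our first result shows that the true gap grows with the rank, and it determines the order of growth.

\begin{maintheorem}[The optimal order of the gap]\label{thm:gap}
Suppose that $\kappa=\kappa(F)\ge1$. There is a constant $c=c(f)>0$ such that
\begin{equation}\label{eq:gap}
 \mu(W)\le\frac{n\nu}2d-c\,(\rk W-1)^{1/\kappa}
\end{equation}
for every $\nu\ge1$ and every nonzero subsheaf $W\subseteq E_\nu$.
\end{maintheorem}

If $\kappa(F)\le0$, all the $E_\nu$ have rank at most one, so there is no gap to estimate.

\begin{remark}
The exponent $1/\kappa$ is \textbf{optimal for every family}. Indeed, $E_\nu$ is nef \cite{Kaw82}, so its gap is at most $n\nu d/2$. Its rank has order $\nu^\kappa$ for large $\nu$ with $E_\nu\ne0$. For those $\nu$, \eqref{eq:gap} also keeps $\mu(E_\nu)/\nu$ away from $nd/2$. We do not determine the best constant $c$, and our constant depends on the family.
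\end{remark}

Theorem~\ref{thm:gap} follows from two results which apply in rank one as well. The first says that the bound cannot be approached as $\nu\to\infty$ unless it is attained at $\nu=2$.

\begin{maintheorem}[Asymptotic equality]\label{thm:asymptotic}
Exactly one of the following holds.
\begin{enumerate}
\item There is $\delta_f>0$ such that $\mu(W)\le\nu\,(nd/2-\delta_f)$ for all $\nu\ge1$ and all nonzero $W\subseteq E_\nu$.
\item There is a nonzero morphism $q:\Omega^{\otimes n}\to E_2$.
\end{enumerate}
\end{maintheorem}

We call $f$ \textbf{maximal} in case (2). For families of curves of genus at least two, this dichotomy follows from \cite[\S3.3]{HLZ26} and \cite[Theorem~C]{HZ26}, by means of the Teichm\"uller metric. The second result describes the nearly maximal lines of a maximal family. A nonzero morphism $s:L\to E_\nu$ from a line bundle is a section of $\omega_{X/B}^{\otimes\nu}\otimes f^*L^{-1}$, and we write $\dv(s)$ for its divisor on $X$.

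\begin{maintheorem}[Rigidity of the maximal divisor]\label{thm:rigid}
Suppose that $f$ is maximal. Then $q$ is unique up to a scalar. There is a constant $C=C(f)$ such that every nonzero $s:L\to E_\nu$ with $\deg L=n\nu d/2-\delta$ satisfies
\[
 \dv(s)\ge\Bigl(\frac\nu2-C\delta\Bigr)\dv(q).
\]
\end{maintheorem}

For fibres of general type, the two theorems give non-vanishing and abundance at the Arakelov threshold.

\begin{corollary}
Suppose that $F$ is of general type and that $\mathcal N=K_{X/B}-\frac n2f^*(K_B+D)$ is pseudo-effective. Then $|2\mathcal N|\ne\varnothing$. Moreover $\mathcal N$ has numerical dimension zero, that is, $h^0(2k\mathcal N+A)$ is bounded in $k$ for every ample $A$.
\end{corollary}

\begin{proof}
Since $K_F$ is big, there are $m\ge1$ and an ample divisor $M$ on $B$ such that $2m\mathcal N+f^*M-A$ is linearly equivalent to an effective divisor. Hence $2(k+m)\mathcal N+f^*M$ is big for every $k\ge0$. This excludes case (1) of Theorem~\ref{thm:asymptotic}, so $q$ is a nonzero section of $2\mathcal N$. Put $k_0=\lceil C\deg M\rceil$. By Theorem~\ref{thm:rigid}, for large $k$ each section of $2(k+m)\mathcal N+f^*M$ is divisible by $q^{k+m-k_0}$. Thus $h^0(2k\mathcal N+A)\le h^0(2k_0\mathcal N+f^*M)$.
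\end{proof}

\medskip

We next consider the classifying map $\varphi:U\to\mathcal M$ to a fine moduli space of polarized manifolds. Hu, L\"u and Zuo conjectured that a line of degree $n\nu d/2$ in $E_\nu$ makes the lift of $\varphi$ to the universal covers an isometry for the Kobayashi distance. They proved this for $n=1$ and for $\nu=1$ \cite[\S1]{HLZ26}. Recall that the \textbf{Kobayashi--Royden length} of a tangent vector $v$ to $\mathcal M$ is the infimum of $|\lambda|$ over all holomorphic maps $\psi$ from the unit disk $\DD$ to $\mathcal M$ with $v=\lambda\psi'(0)$.

\begin{maintheorem}[Equality and the Kobayashi--Royden metric]\label{thm:royden}
Let $n\le3$. Suppose that the supremum of $\mu(W)/\nu$, over all $\nu$ and all nonzero $W\subseteq E_\nu$, equals $nd/2$. Then $\varphi$ pulls back the Kobayashi--Royden metric of $\mathcal M$ to the Poincar\'e metric of $U$.
\end{maintheorem}

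This proves the infinitesimal form of the conjecture for surfaces and threefolds, for every $\nu$. We do not prove the statement about distances, nor the infinitesimal form for $n\ge4$.

\medskip

Section~\ref{sec:asymptotic} proves Theorem~\ref{thm:asymptotic}. As in \cite{LYZ22,HLZ26}, we start from the cyclic covers of Viehweg and Zuo \cite{VZ02} and iterate the Higgs field on a root of a pluricanonical form. Multiplying this root by the conjugate of its last iterate gives an almost holomorphic section of $E_2\otimes\Omega^{-n}$. Section~\ref{sec:maximal} proves Theorems~\ref{thm:rigid} and~\ref{thm:gap} by a maximum principle on a pencil which degenerates to a power of $q$. Pencils also appear in the strictness proof of \cite{HLZ26}, but we do not use that theorem. Section~\ref{sec:royden} proves Theorem~\ref{thm:royden}. Telescoping the curvatures of iterated Kodaira--Spencer classes is an idea of To and Yeung \cite{TY15}. Maximum principles for the related Toda systems were developed by Dai and Li \cite{DL}.

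\section{Iterated Higgs fields and the asymptotic equality}\label{sec:asymptotic}

Section~\ref{sec:roots} recalls the cyclic-cover construction in metric form. Section~\ref{sec:integral} turns a small gap into integral estimates, and Section~\ref{sec:splitting} deduces Theorem~\ref{thm:asymptotic}.

For a local coordinate $t$ on a curve, put $\Delta=\partial_t\partial_{\bar t}$ and $dA=\frac i2dt\wedge d\bar t$. Let $\rho|dt|$ be the Poincar\'e metric of $U$, of curvature $-4$. Then $\Delta\log\rho=\rho^2$ and $\int_U\rho^2dA=\pi d/2$. Set
\[
 c_j=j(n-j+1),\qquad C_j=c_1\cdots c_j.
\]
Thus $C_0=1$, $C_n=(n!)^2$ and $c_j-c_{j+1}=2j-n$.

\subsection{Roots of pluricanonical forms}\label{sec:roots}
Let $\mathcal X\to T$ be a smooth projective family of $n$-folds $X_t$ over a domain with coordinate $t$. Its pluricanonical direct images commute with base change \cite{Siu02}. Write $dz=dz_1\wedge\dots\wedge dz_n$ in fibre coordinates. A form $s=\phi\,dz^{\otimes\nu}$ defines the density $|s|^{2/\nu}=|\phi|^{2/\nu}|dz\wedge d\bar z|$.

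Let $\Xi\in A^{0,1}(X_t,T_{X_t})$ represent the Kodaira--Spencer class of $\partial_t$. The \textbf{Yukawa coupling} is the linear form on $H^0(X_t,\omega_{X_t}^{\otimes2})$ given by
\[
 y(\phi\,dz^{\otimes2})=\int_{X_t}\phi\,\bigl((\Xi\lrcorner)^ndz\bigr)\wedge dz.
\]
It is the Serre pairing with the $n$-th power of the Kodaira--Spencer class. It is therefore holomorphic in $t$ and homogeneous of degree $n$ in $\partial_t$.

Let $s=(s_t)$ be a holomorphic family of nonzero $\nu$-canonical forms. Take its $\nu$-th root cover, keeping all components. We call $s$ \textbf{good} if this cover has an equivariant resolution $\pi:Z\to\mathcal X$, \'etale over $\{s\ne0\}$, such that $Z\to T$ is smooth and projective and each $Z_t$ resolves the root cover of $s_t$. If $s$ depends on several parameters, generic smoothness provides such a resolution off a proper closed analytic subset of the parameter space. That subset is algebraic when the data are.

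For good $s$, the root $\gamma=s^{1/\nu}$ is a holomorphic $n$-form on each $Z_t$. On the primitive middle cohomology of $Z_t$, put $Q(\eta,\eta')=\nu^{-1}\int_{Z_t}\eta\wedge\eta'$. A class of pure type has Hodge norm $\|\eta\|^2=|Q(\eta,\bar\eta)|$. Let $\theta$ be the Higgs field and $D'$ the Chern derivative of the Hodge metric, both in the direction $\partial_t$. Define
\[
 e_j=\theta^j\gamma,\qquad a_j=\|e_j\|^2,\qquad b_j=\frac{a_j}{a_{j-1}},\qquad
 \sigma_j=\frac{\|(D'e_j)^\perp\|^2}{a_j}.
\]
Here $\perp$ denotes the component orthogonal to $e_j$, and $b_0=b_{n+1}=0$. In particular $a_0=\int_{X_t}|s|^{2/\nu}$.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item The number $a_j(t)$ depends only on $X_t$, its Kodaira--Spencer class and $s_t$. Locally on $T$ we have $a_j\le Ca_0$, with $C$ independent of $\nu$ and $s$.
\item The map $\eta\mapsto\gamma\eta$ identifies the holomorphic $n$-forms on $Z_t$ whose character is inverse to that of $\gamma$ with the forms $q'\in H^0(X_t,\omega_{X_t}^{\otimes2})$ for which $|q'|^2/|s|^{2/\nu}$ is integrable. We have $Q(e_n,\eta)=y(\gamma\eta)$ and
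\begin{equation}\label{eq:dual}
 a_n=\sup_{q'}\frac{|y(q')|^2}{\int_{X_t}|q'|^2/|s|^{2/\nu}}.
\end{equation}
\item Where $e_j\ne0$, we have $\Delta\log a_j\ge b_j-b_{j+1}+\sigma_j$, with equality for $j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be the tautological root, a section of $\pi^*\omega_{\mathcal X/T}$. Multiplication by $\xi$ and pullback of forms give maps $\pi^*(\Omega^p_{\mathcal X}\otimes\omega_{\mathcal X/T}^{-1})\to\Omega_Z^p$. These respect the exact sequences whose connecting maps are the Kodaira--Spencer contractions. Hence $e_j$ is the Dolbeault class of the smooth form on $Z_t$ induced by $(\Xi\lrcorner)^j\xi$. This is the comparison of \cite[Lemma~4.4]{VZ02}. Passing to a common resolution of two covers gives the first assertion of (1).

Take polarizing K\"ahler forms $\omega_X$ and $\omega_Z$. The class $e_j$ is primitive for every $\pi^*\omega_X+\varepsilon\omega_Z$, because $\gamma$ is primitive and $\theta$ commutes with the Lefschetz operator. So $a_j$ is at most $\nu^{-1}$ times the squared $L^2$ norm of the representative above, up to a dimensional constant. Its pointwise norm decreases when the metric increases. Letting $\varepsilon\to0$ gives $a_j\le C\sup|\Xi|^{2j}a_0$.

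For (2), the product $q'=\gamma\eta$ is invariant, so it descends to $\{s_t\ne0\}$. We have $\int|q'|^2/|s|^{2/\nu}=\|\eta\|^2$. The coefficients of $q'$ are thus locally square integrable, and they extend holomorphically. Conversely, a square integrable form $q'/\gamma$ extends to $Z_t$. The representative of $e_n$ gives $Q(e_n,\eta)=y(\gamma\eta)$. Formula \eqref{eq:dual} follows from Cauchy--Schwarz, with equality for $\eta=\bar e_n$.

Griffiths' curvature formula \cite[Lemma~7.18]{Sch73} gives
\[
 \Delta\log a_j=\sigma_j+\frac{\|\theta^*e_j\|^2}{a_j}-b_{j+1}.
\]
We have $\theta^*e_0=0$. For $j\ge1$ we have $\langle\theta^*e_j,e_{j-1}\rangle=a_j$, so $\|\theta^*e_j\|^2\ge a_jb_j$. This proves (3).
\end{proof}

We need three standard facts about $f$ near a point $t=0$ of $D$. Below, $|\cdot|_0$ denotes a smooth Hermitian metric over $B$.
\begin{enumerate}
\item[(a)] A vector $s\in(E_\nu)_t$ with $|s|_0\le1$ has $\int_{X_t}|s|^{2/\nu}=O(|\log|t||^n)$. This is a direct computation in the charts $t=z_0\cdots z_k$, where $k\le n$.
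\item[(b)] A vector $q'\in(E_2)_t$ has $|q'|_0\le C\int_{X_t}|q'|$. Indeed, $X_0$ is reduced, so a nonzero vector of $(E_2)_0$ is nonzero somewhere on the smooth locus of $X_0$.
\item[(c)] For a polarized variation of Hodge structure on a punctured disk, the norm of the Higgs field in the Poincar\'e metric is bounded in terms of the weight; see \cite[\S4.1]{HLZ26}. Thus $a_j\le C\rho^{2j}a_0$ near $t=0$ if $s$ is good on a fixed punctured disk.
\end{enumerate}

\subsection{Integral estimates}\label{sec:integral}
Let $s:L\to E_\nu$ be nonzero, and write $\deg L=\nu(nd/2-\epsilon)$. By \eqref{eq:weak}, $\epsilon\ge0$. Fix a smooth real form $g\,dA$ on $B$ of total mass $\pi$. The bundle $L^2\otimes\Omega^{-n\nu}$ has degree $-2\nu\epsilon$, so it has a smooth metric $h$ with $\Delta\log h=2\nu\epsilon g$.

For a local frame $\ell$ of $L$, the family $s(\ell)$ is good off a finite set. There we put
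\[
 u_j=\log\frac{a_j}{C_j\,\rho^{2j-n}\,h(\ell^2dt^{-n\nu})^{1/(2\nu)}},\qquad
 R_j=b_j-c_j\rho^2=c_j\rho^2\bigl(e^{u_j-u_{j-1}}-1\bigr),
\]
with $R_0=R_{n+1}=0$. The functions $u_j$ do not depend on $\ell$ or on the coordinate. They are bounded above, by Lemma~\ref{lem:chain}(1) and facts (a) and (c). If $e_j\not\equiv0$, then off a finite set Lemma~\ref{lem:chain}(3) gives
\begin{equation}\label{eq:toda}
 \Delta u_j\ge R_j-R_{j+1}+\sigma_j-\epsilon g.
\end{equation}

\begin{lemma}\label{lem:integral}
Suppose that $\epsilon<d/2$. Then $e_n\not\equiv0$. With $w=u_n-u_0$ and $P=e^w/(1+e^w)$, we have
\[
 \int_U\Bigl(\sigma_n+P(1-P)|\partial_tw|^2+|2P-1|\rho^2\Bigr)dA\le C(n)\,\epsilon.
\]
\end{lemma}

\begin{proof}
We use the following observation. Let $v$ be smooth and bounded above off a finite subset of $B$, and let $\Delta v\ge G-\lambda g$ with $G\ge0$ and $\lambda$ constant. After adding a local potential of $\lambda g$, the function $v$ extends subharmonically. So $\Delta v+\lambda g$ is a positive measure on $B$ of mass $\pi\lambda$, and $\int G\,dA\le\pi\lambda$.

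Let $l$ be the last index with $e_l\not\equiv0$, and take $v=u_0+\dots+u_l$. If $l<n$, then $\Delta v\ge c_{l+1}\rho^2-(l+1)\epsilon g$. This gives $(n-l)d/2\le\epsilon$, a contradiction. Hence $l=n$, and the same $v$ gives $\int\sigma_n\,dA\le\pi(n+1)\epsilon$.

Next, for $k\ge1$ take
\[
 v=\frac1k\sum_{i<j}\log\bigl(e^{ku_i}+e^{ku_j}\bigr),\qquad
 p_{ij}=\frac{e^{ku_j}}{e^{ku_i}+e^{ku_j}},\qquad p_j=\sum_{i\ne j}p_{ij}.
\]
The chain rule and \eqref{eq:toda} give
\[
 \Delta v\ge\sum_{j=1}^n(p_j-p_{j-1})R_j
 +k\sum_{i<j}p_{ij}p_{ji}|\partial_t(u_j-u_i)|^2-\binom{n+1}2\epsilon g.
\]
Put $x_j=u_j-u_{j-1}$. Then
\[
 p_j-p_{j-1}=\tanh(kx_j/2)+\sum_{i\ne j-1,j}(p_{ij}-p_{i,j-1}).
\]
Every term here has the sign of $x_j$, and so does $R_j$. The case $k=1$ bounds the integral of $P(1-P)|\partial_tw|^2$. Letting $k\to\infty$ bounds the integral of $\sum|R_j|$. It remains to note that
\[
 |2P-1|=|\tanh(w/2)|\le\sum_j|\tanh(x_j/2)|\le\sum_j|e^{x_j}-1|.\qedhere
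\]
\end{proof}

\subsection{An almost holomorphic bicanonical form}\label{sec:splitting}
Put $V=E_2\otimes\Omega^{-n}$. The Yukawa coupling is a holomorphic linear form on $V|_U$. We give $V|_U$ the norm
\[
 |q'\otimes dt^{-n}|_V=n!\,\rho^n\int_{X_t}|q'|.
\]

\begin{proposition}\label{prop:zeta}
Suppose that $\epsilon<d/2$. Off a finite subset of $B$ there is a smooth section $\zeta$ of $V$ such that
\[
 |\zeta|_V\le1,\qquad
 \int_U\Bigl(|\partial_{\bar t}\zeta|_V^2+|y(\zeta)-1|\rho^2\Bigr)dA\le C(n)\,\epsilon.
\]
\end{proposition}

\begin{proof}
Put $\eta=\bar e_n/Q(e_n,\bar e_n)$ and $\zeta=2P\,\gamma\eta\otimes dt^{-n}$. By Lemma~\ref{lem:chain}(2), this is a section of $V$ with $y(\zeta)=2P$. It is independent of the frame and the coordinate.

Conjugation exchanges $D'$ and $\partial_{\bar t}$, and $D'(e_n/a_n)=(D'e_n)^\perp/a_n$. Therefore $\|\eta\|^2=1/a_n$ and $\|\partial_{\bar t}\eta\|^2=\sigma_n/a_n$. We also have
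\[
 n!\rho^n\sqrt{a_0/a_n}=e^{-w/2},\qquad 2Pe^{-w/2}=2\sqrt{P(1-P)}\le1.
\]
Cauchy--Schwarz on $X_t$ now gives
\[
 |\zeta|_V\le1,\qquad
 |\partial_{\bar t}\zeta|_V\le2\sqrt{P(1-P)}\,|\partial_tw|+\sqrt{\sigma_n}.
\]
Apply Lemma~\ref{lem:integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
The two cases exclude each other. Suppose that $H^0(B,V)=0$, and let $s$ be as above with $\epsilon<d/2$. The constants in this proof depend only on $f$.

By fact (b), $|\cdot|_0\le C|\log|t||^n\,|\cdot|_V$ near $D$. So $\zeta$ has at most logarithmic growth, and the distribution $\bar\partial\zeta$ on $B$ has no contribution from the omitted points. Since $|\log|t||^n$ is square integrable, $\|\bar\partial\zeta\|_{L^1(B)}\le C\sqrt\epsilon$ in the smooth metrics.

As $H^0(B,V)=0$, the operator $\bar\partial$ on $V$ has a left inverse. Its kernel is $O(\mathrm{dist}^{-1})$, so it is bounded on $L^1$. Thus $\|\zeta\|_{L^1(B)}\le C\sqrt\epsilon$. On a fixed closed disk $K\subset U$ we obtain
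\[
 \int_K\rho^2dA\le\int_K\bigl(|y(\zeta)|+|y(\zeta)-1|\bigr)\rho^2dA\le C(\sqrt\epsilon+\epsilon).
\]
Hence there is $\delta_f>0$ with $\epsilon\ge\delta_f$ for every line in every $E_\nu$.

For higher rank, it suffices to treat a semistable $W\subseteq E_\nu$. The image of $\Sym^lW$ in $E_{l\nu}$ is nonzero and has slope at least $l\mu(W)$. By Riemann--Roch it contains a line of degree at least $l\mu(W)-g(B)-1$. Apply the bound for lines and let $l\to\infty$.
\end{proof}

\begin{lemma}\label{lem:normalized}
If $f$ is maximal, there is $q\in H^0(B,V)$ with $y(q)=|q|_V=1$ on $U$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:zeta} to a nonzero section of $V$, so that $\epsilon=0$. The resulting $\zeta$ is holomorphic with logarithmic growth. It extends to $q\in H^0(B,V)$ with $y(q)=1$ and $|q|_V\le1$. Lemma~\ref{lem:integral}, applied to $s=q$, gives $w=0$. Taking $q'=q$ in \eqref{eq:dual}, we get $1\le\sqrt{a_0a_n}=n!\rho^na_0=|q|_V$ off a finite set. By continuity the same holds on $U$.
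\end{proof}

\section{The gap in a maximal family}\label{sec:maximal}

In this section $f$ is maximal until the proof of Theorem~\ref{thm:gap}, and $q$ is as in Lemma~\ref{lem:normalized}. For $t\in U$, the density $m_t=n!\rho^n|q|$ is a probability measure on $X_t$.

In Section~\ref{sec:pencil} we deform a power of $q$ in the direction of a given form. Section~\ref{sec:tail} shows that the resulting change of $m_t$ is far from holomorphic. This will separate $a_n$ from $a_0$. Section~\ref{sec:maximum} shows that such a separation forces rapid decay along the pencil when the gap is small. The resulting contradiction is drawn in Section~\ref{sec:proofs}.

The constants $\beta_0$, $\epsilon_0$, $\kappa_0$, $\kappa_1$, $\kappa_2$, $\kappa_3$ below depend only on $f$. The meaning of ``small'' and the constants in $O(\cdot)$ may depend on the pencil.

\subsection{A pencil through the maximal form}\label{sec:pencil}
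Let $s:L\to E_\nu$ be nonzero, with $\deg L=n\nu d/2-\delta$. Put $\Gamma=\dv(s)-\frac\nu2\dv(q)$. Let $p\ge0$ be the least number with $\Gamma+p\dv(q)\ge0$. It is rational, and we must prove $p\le C\delta$. Assume $p>0$.

\begin{lemma}\label{lem:horizontal}
Some horizontal component of $\dv(q)$ has coefficient at most $-\kappa_1p$ in $\Gamma$, where $\kappa_1>0$.
\end{lemma}

\begin{proof}
Negative coefficients of $\Gamma$ occur only on components of $\dv(q)$, and one of them is at most $-p$. Let $p'\ge0$ be least such that all horizontal coefficients are at least $-p'$. Consider a fibre $\sum V_i$ containing a component of $\dv(q)$, and let $o_i$ be the coefficient of $V_i$ in $\Gamma$. Fix an ample divisor $A$ on $X$. Since $\Gamma$ is numerically trivial on fibres,
\[
 \sum_io_i\,(V_i\cdot V_j\cdot A^{n-1})\le Cp'\qquad\text{for all }j.
\]
The left sides add up to zero, so their absolute values are at most $C'p'$. By connectedness of the fibre, the kernel of the matrix $(V_i\cdot V_j\cdot A^{n-1})$ consists of the constant vectors. Hence $|o_i-o_j|\le C''p'$.

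By \eqref{eq:weak}, $q$ does not vanish on a whole fibre. So some $o_i$ is nonnegative, and all are at least $-C''p'$. Therefore $p\le\max(1,C'')p'$, with $C''$ depending only on $f$.
\end{proof}

Choose $\beta_0\ge2$ such that $\beta_0\ge(2\ord_Sq+4)/\kappa_1$ for every component $S$ of $\dv(q)$. Take $l$ large and divisible, so that $N=8lp$ is an even integer with $N\ge4\beta_0$. Fix $b\in B$ and put
\[
 \psi=\frac{s^{2l}}{q^{l\nu}},\qquad
 \Lambda=L^{2l}\otimes\Omega^{-ln\nu}\otimes\mathcal O_B(-b),\qquad
 \epsilon=-\frac{\deg\Lambda}N=\frac{2l\delta+1}{8lp}.
\]
We regard $\psi$ as a meromorphic section of $f^*\Lambda^{-1}$. It satisfies $\dv(\psi)\ge-\frac N4\dv(q)$. Each point $(t,\lambda)$ of the total space of $\Lambda$ therefore defines a holomorphic $N$-canonical form
\[
 s_\lambda=q^{N/2}(1+\lambda\psi)
\]
on $X_t$, once $\Omega$ is trivialized. Since $\epsilon\to\delta/(4p)$ as $l\to\infty$, it is enough to bound $\epsilon$ from below.

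Take a log resolution of $\dv(q)+\dv(s)$ on which the zeros and poles of $\psi$ are disjoint. Off finitely many points of $U$ it is smooth over the base, with relative simple normal crossings. Define functions on $X_t$ by
\[
 H=|1+\lambda\psi|^{2/N},\qquad r=|\lambda\psi|^{2/N},
\]
and write $\langle\cdot\rangle$ for the mean over $\arg\lambda$. Since $N\ge4$, we have the elementary bounds
\begin{equation}\label{eq:H}
 \begin{gathered}
 |H-1|\le\min(r,r^{N/2})\le r^2,\qquad |H-r|\le1,\\
 \langle H\rangle\ge\max(1,r),\qquad \langle H^{-1}\rangle\le C\min(1,r^{-1}).
 \end{gathered}
\end{equation}

Let $\Lambda^\circ\subset\Lambda|_U$ be a dense Zariski open set, disjoint from the zero section, over which the forms $s_\lambda$ are good. Using the norms $a_j$ of $s_\lambda$, define on $\Lambda^\circ$
\[
 u_j=\log\frac{n!\,a_j}{C_j\,\rho^{2j-n}}.
\]
Put $\|\chi\|_\lambda^2=\int|\chi|^2H^{-1}dm_t$. By Lemma~\ref{lem:chain},
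\begin{equation}\label{eq:ends}
 e^{u_0}=\int H\,dm_t=\|H\|_\lambda^2,\qquad
 e^{u_n}=\sup_\chi\frac{|y(\chi q)|^2}{\|\chi\|_\lambda^2},
\end{equation}
where $\chi$ runs through the meromorphic functions on $X_t$ with $\chi q$ holomorphic. The choice $\chi=1$ and \eqref{eq:H} show that $e_n\not\equiv0$. We shrink $\Lambda^\circ$ so that $e_n$ has no zero on it. Along every local holomorphic section $\lambda(t)$ of $\Lambda^\circ$, we then have
\begin{equation}\label{eq:toda2}
 \Delta u_j\ge R_j-R_{j+1},\qquad R_j=c_j\rho^2\bigl(e^{u_j-u_{j-1}}-1\bigr),\qquad R_0=R_{n+1}=0.
\end{equation}

Fix a closed disk $K\subset U$, independent of $s$. Remove from it small open disks around $b$, the bad values of the resolution, and the finitely many points with no preimage in $\Lambda^\circ$. We may arrange that the remaining compact set $K'$ has at least half the area of $K$. Choose a smooth real form $g\,dA$ on $B$, of mass $\pi$, with
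\[
 g\le\kappa_0\rho^2\ \text{ on }K',\qquad g<0\ \text{ on }B\setminus K'.
\]
Give $\Lambda$ a metric such that $\tau=|\lambda|^{2/N}$ satisfies $\Delta\log\tau=\epsilon g$ along local holomorphic frames. The density $|\psi|^{4/N}|q|$ is bounded, so \eqref{eq:H} gives
\begin{equation}\label{eq:u0}
 e^{u_0}=1+O(\tau^2)\qquad\text{over }K.
\end{equation}

\subsection{An estimate near the polar divisor}\label{sec:tail}

\begin{lemma}\label{lem:tail}
There is $\kappa_2\in(0,1)$ with the following property. For all small $\lambda\ne0$ over points $t\in K'$, and every function $\chi$ holomorphic on $X_t\setminus\dv(q)$,
\[
 \|H-\chi\|_\lambda^2\ge\kappa_2\int|H-1|\,dm_t.
\]
Moreover, $\tau^{-\beta_0}m_t(\{r\ge2\})$ stays bounded away from zero as $\tau\to0$.
\end{lemma}

\begin{proof}
By compactness we may work near one point of $K'$. There we measure $\lambda$ in a local frame, which changes $\tau$ by a bounded factor. On the resolution, cover the polar divisor of $\psi$ by unit polydisks in which
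\[
 \psi=\mathrm{const}\cdot\prod_ix_i^{-k_i},\qquad
 dm_t=J(t,x)\prod_i|x_i|^{2\alpha_i}\,|dx\wedge d\bar x|,
\]
with $k_i\ge0$ and $J$ smooth and positive. For $k_i>0$ put $\beta_i=N(\alpha_i+1)/k_i$. Let $\beta$ be the minimum of these numbers over all polar components.

Since $|\psi|^{4/N}|q|$ is bounded, $\beta>2$. The component $S$ of Lemma~\ref{lem:horizontal} has $k_i\ge2l\kappa_1p=\kappa_1N/4$ and $\alpha_i=\frac12\ord_Sq$. Hence $2<\beta\le\beta_0$.

Let $h$ be the largest number of components with $\beta_i=\beta$ passing through one point. Let $\Sigma$ be the union of these $h$-fold intersections. We claim that there are nonzero finite measures $m'_t$ on $\Sigma_t$, continuous in $t$, such that
\begin{equation}\label{eq:limit}
 \lim_{\tau\to0}\frac{\int\vartheta\,G(r)\,dm_t}{\tau^\beta|\log\tau|^{h-1}}
 =\int_{\Sigma_t}\vartheta\,dm'_t\cdot\int_0^\infty G(r)\,r^{-\beta-1}dr,
\end{equation}
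locally uniformly in $t$. Here $\vartheta$ is bounded, measurable and continuous at the points of $\Sigma$, and $G$ is measurable with $0\le G(r)\le\min(r,r^{2\beta})$.

It suffices to check this in a chart. If no $\beta_i$ equals $\beta$ there, or if $\psi$ is bounded there, use $G(r)\le r^{\beta'}$ with $\beta'$ slightly larger than $\beta$. The integral is then $O(\tau^{\beta'})$.

Otherwise suppose that exactly $\beta_1,\dots,\beta_j$ equal $\beta$. For $k_i>0$ put $\xi_i=-(2k_i/N)\log|x_i|$. The radial part of the measure in $x_i$ becomes a constant times $e^{-\beta_i\xi_i}d\xi_i$. Let $\xi=\xi_1+\dots+\xi_j$, and let $\xi'$ be the sum of the other $\xi_i$. Then $r$ is a constant times $\tau e^{\xi+\xi'}$. Up to constants, the law of $\xi$ is
\[
 \xi^{j-1}e^{-\beta\xi}d\xi=\tau^\beta\,\xi^{j-1}e^{\beta\xi'}r^{-\beta-1}dr.
\]
We have $0\le\xi\le|\log\tau|+|\log r|+O(1)$, and $e^{\beta\xi'}$ is integrable in the remaining variables. For fixed $r$ and $\xi'$ we have $\xi\sim|\log\tau|$. Outside a vanishing proportion of the simplex $\xi_1+\dots+\xi_j=\xi$, all of $x_1,\dots,x_j$ tend to zero. Dominated convergence gives \eqref{eq:limit}, and only the charts with $j=h$ contribute.

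Put $\mathcal T=\tau^\beta|\log\tau|^{h-1}m'_t(\Sigma_t)$. The last assertion of the lemma follows from \eqref{eq:limit}. Since $N/2\ge2\beta$ and $\frac1\beta+\frac1{\beta-1}<\frac32$, formulas \eqref{eq:H} and \eqref{eq:limit} also give
\begin{equation}\label{eq:upper}
 \int|H-1|\,dm_t\le2\mathcal T\qquad\text{for small }\tau.
\end{equation}

For the lower bound, take a partition of unity $(\vartheta_a)$ near $\Sigma$, subordinate to charts with $j=h$. In each chart $\Sigma\subset\{x_1=0\}$. Define $\vartheta'_a\le\vartheta_a$ by
\[
 \vartheta'_aJ=\min_{|x_1|\le\varepsilon}(\vartheta_aJ)\ \text{ for }|x_1|\le\varepsilon,\qquad
 \vartheta'_a=0\ \text{ otherwise}.
\]
Fix $\varepsilon$ so small that $\sum\vartheta'_a\ge1/2$ on $\Sigma$.

Now fix nonzero values of $x_2,\dots,x_n$. On the punctured disk $0<|x_1|\le\varepsilon$, the level sets of $r$ are circles, and $\chi$ is holomorphic. So $\chi$ has the same mean on all these circles. Pair the circle of level $r\in[4,8]$ with that of level $r/8$. The second lies in the disk when the first has radius at most $\varepsilon_a=8^{-N/(2k_1)}\varepsilon$.

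By \eqref{eq:H}, we have $3\le H\le9$ on the first circle and $H\le2$ on the second. On one of the two, the mean of $|H-\chi|$ is therefore at least $1/2$. On that circle the mean of $|H-\chi|^2/H$ is at least $1/36$. The measure on the disk is a constant times $r^{-\beta}\,d\log r\,d\arg x_1$, so the second circle has the larger weight. Integrating and using \eqref{eq:limit}, we obtain
\[
 \|H-\chi\|_\lambda^2\ge\frac1{36}\sum_a\int_{\{4\le r\le8,\ |x_1|\le\varepsilon_a\}}\vartheta'_a\,dm_t
 \ge\frac{8^{-\beta_0}}{200}\,\mathcal T
\]
for small $\tau$, independently of $\chi$. By \eqref{eq:upper} we may take $\kappa_2=8^{-\beta_0}/400$.
\end{proof}

\subsection{A maximum principle on the pencil}\label{sec:maximum}
Put $v_j=\max(u_j,0)$.

\begin{proposition}\label{prop:decay}
There is $\epsilon_0>0$ with the following property. Let $\sigma>0$ satisfy $\sigma\epsilon\le\epsilon_0$. Suppose that, for some constant $M$, all small $\lambda\in\Lambda^\circ$ over $K'$ satisfy
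\[
 v_0\le M\tau^\sigma\qquad\text{or}\qquad v_n\le(1-\kappa_2/2)\,v_0.
\]
Then $v_j=O(\tau^\sigma)$ on $\Lambda^\circ$ as $\tau\to0$, for every $j$.
\end{proposition}

\begin{proof}
The function $\Psi=\sum_jv_j^3$ is of class $C^2$ on $\Lambda^\circ$. By \eqref{eq:toda2}, along every local section we have
\begin{equation}\label{eq:Psi}
 \Delta\Psi\ge3\sum_{j=1}^nR_j\,(v_j^2-v_{j-1}^2),
\end{equation}
and each summand is nonnegative. The Levi form of $\Psi$ is thus nonnegative on all nonvertical vectors. By continuity, $\Psi$ is plurisubharmonic.

By Lemma~\ref{lem:chain}(1), $\Psi$ is bounded near every point of $\Lambda|_U$. Near all but finitely many points over $D$, the set $\Lambda^\circ$ is a product of a punctured disk and a disk. There $\Psi$ is bounded by facts (a) and (c). So $\Psi$ extends plurisubharmonically to the complement of a finite set in the surface $\Lambda$, and then to $\Lambda$. In particular it is bounded on $\{\tau\le\tau_0\}$. We fix $\tau_0$ so small that, on this set over $K'$, the hypothesis holds and $u_0\le1$.

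Since $\deg\Lambda<0$, contracting the zero section gives an affine surface. Hence there is a nonzero regular function $\mathfrak D$ on $\Lambda$ which vanishes on $\Lambda\setminus\Lambda^\circ$. Scale it so that $|\mathfrak D|\le1$ on $\{\tau\le\tau_0\}$. Choose $A\ge(n+1)(2M)^3$ with $\Psi\le A\tau_0^{3\sigma}$ on that set. We claim that, for every $\varepsilon>0$,
\[
 \Psi-A\tau^{3\sigma}+\varepsilon\log|\mathfrak D|\le0\qquad\text{on }\{\tau\le\tau_0\}.
\]
Letting $\varepsilon\to0$ will then prove the proposition.

If the claim fails, the left side has a positive maximum at a point of $\Lambda^\circ$ with $\tau<\tau_0$. There $\Psi>A\tau^{3\sigma}$. Choose a holomorphic section through this point along which $\partial_t\tau$ vanishes at the point. Then
\begin{equation}\label{eq:atmax}
 0\le\Delta\Psi\le3\sigma\epsilon\,g\,A\tau^{3\sigma}.
\end{equation}
So $g\ge0$, and the point lies over $K'$. The right side is therefore at most $3\sigma\epsilon\kappa_0\rho^2\Psi$.

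Let $v=\max_jv_j$ at the point. By the choice of $A$, we have $v\ge2M\tau^\sigma$. Either alternative of the hypothesis gives $\min_jv_j\le(1-\kappa_2/2)v$. Hence $|v_j-v_{j-1}|\ge\kappa_2v/(2n)$ for some $j$. For this $j$,
\[
 |R_j|\ge\rho^2\bigl(1-e^{-\kappa_2v/(2n)}\bigr),\qquad
 |v_j^2-v_{j-1}^2|\ge\Bigl(\frac{\kappa_2v}{2n}\Bigr)^2.
\]
Since $u_0\le1$, Lemma~\ref{lem:chain}(1) bounds $v$ in terms of $f$ and $K$ alone. Thus \eqref{eq:Psi} gives $\Delta\Psi\ge\kappa_3\rho^2\Psi$ with $\kappa_3>0$. This contradicts \eqref{eq:atmax} if $\epsilon_0=\kappa_3/(4\kappa_0)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:rigid} and~\ref{thm:gap}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose, for a contradiction, that $(\beta_0+1)\epsilon\le\epsilon_0$. By \eqref{eq:u0}, Proposition~\ref{prop:decay} applies with $\sigma=2$ and gives
\begin{equation}\label{eq:un}
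 v_n=O(\tau^2).
\end{equation}

We first identify the Yukawa coupling. Fix $t\in K'$. Let $\mathcal H_t$ be the space of meromorphic functions $\chi$ on $X_t$ such that $\chi q$ is holomorphic and $\int|\chi|^2\min(1,|\psi|^{-2/N})\,dm_t<\infty$. It contains the constants. It also contains every $\chi$ in \eqref{eq:ends} with $\|\chi\|_\lambda<\infty$. We claim that
\begin{equation}\label{eq:mean}
 y(\chi q)=\int\chi\,dm_t\qquad\text{for all }\chi\in\mathcal H_t.
\end{equation}

This holds for constants. If it fails, there is $\chi\in\mathcal H_t$ with $y(\chi q)=1$ and $\int\chi\,dm_t=0$. By \eqref{eq:H},
\[
 \bigl\langle\|\chi\|_\lambda^2\bigr\rangle=O(\tau^{-1}),\qquad
 \bigl\langle\|1-H\|_\lambda^2\bigr\rangle=O(\tau^2).
\]
For each small $\tau$ we can therefore choose $\lambda\in\Lambda^\circ$ over $t$ at which both bounds hold without taking means. The inner product of $1-H+\tau^{3/2}\chi$ with $H$ is $1-e^{u_0}$. So \eqref{eq:u0} gives
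\[
 \|1+\tau^{3/2}\chi\|_\lambda^2=2-e^{u_0}+\|1-H+\tau^{3/2}\chi\|_\lambda^2=1+O(\tau^2).
\]
Testing \eqref{eq:ends} with $1+\tau^{3/2}\chi$, we get $e^{u_n}\ge1+2\tau^{3/2}-O(\tau^2)$. This contradicts \eqref{eq:un} and proves \eqref{eq:mean}.

The right side of \eqref{eq:mean} is the inner product of $\chi$ with $H$. By \eqref{eq:ends}, $e^{u_n}$ is thus the squared norm of the orthogonal projection $\chi_\lambda$ of $H$ onto $\{\chi\in\mathcal H_t:\|\chi\|_\lambda<\infty\}$. Lemma~\ref{lem:tail} gives
\[
 e^{u_n}=e^{u_0}-\|H-\chi_\lambda\|_\lambda^2\le e^{u_0}-\kappa_2\,|e^{u_0}-1|
\]
for small $\lambda\in\Lambda^\circ$ over $K'$. Since $u_0\to0$ uniformly there, it follows that $v_n\le(1-\kappa_2/2)v_0$ for small $\lambda$.

Proposition~\ref{prop:decay} now applies with $\sigma=\beta_0+1$, and $v_0=O(\tau^{\beta_0+1})$. On the other hand, \eqref{eq:H} gives
\[
 \langle e^{u_0}\rangle-1\ge m_t(\{r\ge2\}).
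\]
This contradicts the last assertion of Lemma~\ref{lem:tail}.

Hence $\epsilon>\epsilon_0/(\beta_0+1)$. Letting $l\to\infty$ gives $p\le C\delta$ with $C=(\beta_0+1)/(4\epsilon_0)$. The case $\nu=2$, $\delta=0$ shows that every section of $V$ is a multiple of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We have $\rk E_\nu\le C\nu^\kappa$. If $f$ is not maximal, \eqref{eq:gap} therefore follows from Theorem~\ref{thm:asymptotic}.

Suppose that $f$ is maximal, and let $S=\dv(q)|_F\in|2K_F|$. Let $\mu_1\ge\mu_2\ge\cdots$ be the Harder--Narasimhan slopes of $E_\nu$, repeated according to rank. Put $\delta_i=n\nu d/2-\mu_i$. Let $W_i$ be the step of the filtration whose minimal slope is $\mu_i$, so that $\rk W_i\ge i$.

If $\deg L=\lfloor l\mu_i\rfloor-2g(B)$, then $\Sym^lW_i\otimes L^{-1}$ is globally generated. Let $s\ne0$ lie in the generic fibre of $W_i$. Then $s^l$ is a $\CC(B)$-linear combination of forms coming from morphisms $L\to E_{l\nu}$. Apply Theorem~\ref{thm:rigid} to these, divide by $l$, and let $l\to\infty$. This gives
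\[
 \dv(s)\ge(\nu/2-C\delta_i)\,S\qquad\text{on }F.
\]

Fix one such form $s_0$. The map $s\mapsto ss_0/q^\nu$ is injective, so $i\le h^0(F,\lfloor2C\delta_iS\rfloor)$. The divisor $\lfloor xS\rfloor$ vanishes for small $x\ge0$, and $S$ has Iitaka dimension $\kappa$. Hence $h^0(F,\lfloor xS\rfloor)\le1+C'x^\kappa$ for all $x\ge0$. It follows that
\[
 \delta_i\ge2c\,(i-1)^{1/\kappa}
\]
for a constant $c=c(f)>0$. A subsheaf $W$ of rank $k$ has $\deg W\le\mu_1+\dots+\mu_k$. By concavity of $x^{1/\kappa}$,
\[
 \frac{n\nu}2d-\mu(W)\ge\frac{2c}k\sum_{i=1}^k(i-1)^{1/\kappa}\ge c\,(k-1)^{1/\kappa}.\qedhere
\]
\end{proof}

\section{The Kobayashi--Royden metric in fibre dimension at most three}\label{sec:royden}

We prove a sharp Schwarz lemma for the Yukawa coupling and compare it with Lemma~\ref{lem:normalized}. For $n=1$ it is Royden's inequality between the Teichm\"uller and Kobayashi metrics \cite{Roy71}. We maximize over the base point and the bicanonical form together. A similar choice of an optimal first-order variation of the form is made for curves in \cite{HLZZ26}.

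\subsection{A sharp estimate for the Yukawa coupling on a disk}

\begin{proposition}\label{prop:schwarz}
Let $\mathcal X\to\DD$ be a smooth projective family of $n$-folds, with $n\le3$. Then
\[
 |y(q)|\le n!\int_{X_0}|q|\qquad\text{for all }q\in H^0(X_0,\omega_{X_0}^{\otimes2}).
\]
\end{proposition}

\begin{proof}
We may assume $y\not\equiv0$. Fix $R<1$, and in this proof put $\rho=R/(R^2-|t|^2)$. Trivialize the bicanonical direct image. There is a nonzero homogeneous polynomial $\mathfrak D(t,q)$ in $q$, of degree $m\ge1$ and holomorphic near $|t|\le R$, such that the tautological family of forms is good on
\[
 \mathcal G=\{(t,q):|t|<R,\ \mathfrak D(t,q)\ne0\}.
\]
By Lemma~\ref{lem:chain}(1), the $a_j$ are functions on $\mathcal G$. Put
\[
 w_j=\log\frac{a_j}{C_j\rho^{2j}a_0},\qquad
 Y=\log\frac{|y(q)|^2}{C_n\rho^{2n}a_0^2},\qquad
 \mathfrak b=\log\frac{|\mathfrak D|}{a_0^m}.
\]
These functions are bounded above and invariant under scaling of $q$. For $j\ge1$, both $w_j$ and $Y$ tend uniformly to $-\infty$ as $|t|\to R$. Set $A_j=\sup e^{w_j}$ and $A=\sup e^Y$. By continuity, $e^Y\le A$ also holds off $\mathcal G$. It suffices to prove $A\le1$ and let $R\to1$.

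We have $y(q)=Q(e_n,\gamma)=-Q(e_{n-1},e_1)$ and $C_1C_{n-1}=C_n$. Also $(\int|q'|)^2\le a_0\int|q'|^2/|q|$ for every $q'$. The first fact, and the second combined with \eqref{eq:dual}, give respectively
\begin{equation}\label{eq:duality}
 Y\le w_1+w_{n-1},\qquad A_n\le A.
\end{equation}

Next we show that through each point of $\mathcal G$ there is a holomorphic curve $(t,q(t))$ with $D'\gamma=0$ at that point. Let $\eta$ be the value of $D'\gamma$ for constant $q(t)$. It is an anti-invariant holomorphic $n$-form on $Z_t$. By Lemma~\ref{lem:chain}(2), $\dot q=-2\gamma\eta$ is a holomorphic bicanonical form.

Let $Z^*\subset Z_t$ be the preimage of $\{q\ne0\}$. Differentiating periods over cycles in $Z^*$ shows that the Gauss--Manin derivative of $\gamma$ in the direction $(0,\dot q)$ restricts there to the class of $\dot q/(2\gamma)=-\eta$. The kernel of $H^n(Z_t)\to H^n(Z^*)$ is spanned by Gysin images from divisors, so it has no $(n,0)$-part. Hence a curve with velocity $(1,\dot q)$ has $D'\gamma=0$.

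Along this curve, at the chosen point, $\Delta\log a_0=-b_1$. Lemma~\ref{lem:chain}(3) then gives, wherever the functions are finite,
\begin{equation}\label{eq:laplacians}
 \Delta w_j\ge b_1+b_j-b_{j+1}-2j\rho^2,\qquad
 \Delta Y=2b_1-2n\rho^2,\qquad \Delta\mathfrak b=mb_1\ge0.
\end{equation}
Here $b_j=c_j\rho^2e^{w_j-w_{j-1}}$. Let $\Phi$ be one of $w_1,\dots,w_n,Y$. For $\varepsilon>0$, the function $\Phi+\varepsilon\mathfrak b$ attains its maximum in $\mathcal G$, and $\Delta\Phi\le0$ there. As $\varepsilon\to0$, the values of $\Phi$ at these points tend to $\sup\Phi$.

For $\Phi=Y$, we get $w_1\le0$ at the maximum points. Then \eqref{eq:duality} gives
\[
 A_n\le A\le A_{n-1}.
\]
For $n=1$ this finishes the proof, since $A_0=1$. For $n=2$, take $\Phi=w_1$. We obtain $4A_1-2A_2/A_1\le2$. As $A_2\le A_1$, this gives $A\le A_1\le1$.

For $n=3$ we have $(c_1,c_2,c_3)=(3,4,3)$. The choice $\Phi=w_1$ gives
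\[
 3A_1^2-A_1\le2A_2.
\]
For $\Phi=w_2$, let $x\le A_1$ be a limit value of $e^{w_1}$ at the maximum points. Since $A_3\le A_2$, \eqref{eq:laplacians} gives
\[
 4A_2\le7x-3x^2.
\]
If $A_2>1$, this forces $x>1$. But then
\[
 3x^2-x\le3A_1^2-A_1\le2A_2\le\tfrac12(7x-3x^2),
\]
so $x\le1$, a contradiction. Hence $A\le A_2\le1$.
\end{proof}

\subsection{Arakelov equality and extremal disks}

\begin{proof}[Proof of Theorem~\ref{thm:royden}]
By Theorem~\ref{thm:asymptotic}, $f$ is maximal. Fix $t\in U$. Lemma~\ref{lem:normalized} gives a nonzero bicanonical form $q$ on $X_t$ with
\[
 |y(q)|=n!\,\rho(t)^n\int_{X_t}|q|.
\]
Let $\psi:\DD\to\mathcal M$ be holomorphic, with $\psi(0)=\varphi(t)$ and $\varphi'(t)=\lambda\psi'(0)$. The Yukawa coupling of $f$ at $t$ is $\lambda^n$ times that of the family induced by $\psi$ at $0$. Proposition~\ref{prop:schwarz} gives $\rho(t)\le|\lambda|$. So the Kobayashi--Royden length of $\varphi'(t)$ is at least $\rho(t)$. Composing $\varphi$ with a universal covering $\DD\to U$ gives the reverse inequality.
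\end{proof}

\end{document}
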